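\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Term Structure Models and Invariant Sets]{Term Structure Models and Invariant Sets for SPDEs with Jumps: Existence and Positivity without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient boundary conditions for the invariance of an arbitrary closed subset of a Hilbert space under a semilinear SPDE driven by Wiener process and Poisson measure. The generator may be unbounded, and the coefficients need only be locally Lipschitz; a one-sided Osgood condition is enough. For polyhedric convex sets the conditions reduce to first order conditions. We deduce that the existence and positivity theorem of Filipovi\'c, Tappe and Teichmann for the Heath--Jarrow--Morton--Musiela equation holds without smoothness of the volatility. Its boundedness hypothesis is replaced by a growth condition, which we show to be optimal even among positivity preserving models.
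\end{abstract}

\maketitle

\section{Introduction}

In the Heath--Jarrow--Morton approach \cite{HJM} to interest rates, the state of the bond market at time $t$ is a forward curve $r_t:\R_+\to\R$, and the bond maturing at $T$ has the price
\[
P(t,T)=\exp\bigg(-\int_0^{T-t}r_t(\xi)d\xi\bigg).
\]
Suppose that the curve is driven by independent Brownian motions $W^j$ and by a Poisson random measure $\mu$ on $\R_+\times E$ with compensated measure $\tilde\mu=\mu-dt\otimes F(dx)$. Then it solves an equation of the form
\begin{equation}\label{SPDE}
dr_t=(Ar_t+\alpha(r_t))dt+\sum_j\sigma^j(r_t)dW^j_t+\int_E\gamma(r_{t-},x)\tilde\mu(dt,dx)
\end{equation}
on a Hilbert space $H$ of curves, where $A=\frac{d}{d\xi}$ generates the shift semigroup. Write $\I g:=\int_0^\bullet g(\eta)d\eta$ and $\Gamma(h,x):=-\I\gamma(h,x)$. Under a martingale measure the drift is
\begin{equation}\label{drift}
\alpha_{\rm HJM}(h)=\sum_j\sigma^j(h)\,\I\sigma^j(h)+\int_E\gamma(h,x)\big(1-e^{\Gamma(h,x)}\big)F(dx),
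\end{equation}
see \cite{BKR}. With this drift, \eqref{SPDE} is called the HJMM equation.

Filipovi\'c, Tappe and Teichmann \cite[Thm.~3.3]{FTT} solved the HJMM equation for bounded, globally Lipschitz volatilities. Let $P$ be the cone of nonnegative curves and $\partial P_\xi:=\{h\in P:h(\xi)=0\}$. They showed in \cite[Thm.~4.21]{FTT} that $P$ is preserved if and only if
\begin{align}
&h+\gamma(h,x)\in P&&\text{for $h\in P$ and $F$-almost all $x$,}\label{P1}\\
&\sigma^j(h)(\xi)=0&&\text{for $\xi\in(0,\infty)$, $h\in\partial P_\xi$ and all $j$,}\label{P2}\\
&\gamma(h,x)(\xi)=0&&\text{for $\xi\in(0,\infty)$, $h\in\partial P_\xi$ and $F$-almost all $x$,}\label{P3}
\end{align}
provided that $\sigma$ is of class $C^2$ and has a Lipschitz Stratonovich correction.

Positivity is one instance of the question of when a closed set $K\subset H$ is invariant for \eqref{SPDE}. The known boundary criteria in infinite dimension restrict either the volatility or the set. Jachimiak \cite{Jac} and Nakayama \cite{Nak} admit any closed set, but require a $C^2$ volatility and exclude jumps. Tappe \cite{T17} admits jumps and locally Lipschitz coefficients, for cones which are generated by an unconditional Schauder basis and preserved by the semigroup. In \cite{T24} he obtains sufficient conditions for cones which can be approximated by such cones; they are necessary for local semigroups. Thus it is already known that smoothness can be dropped for special cones; see also \cite{Mil,Mar}. Cannarsa and Da Prato \cite{CDP} assume a regular distance function. Most recently, Abi Jaber and Tappe \cite{AT} treated closed sets whose bounded parts are relatively compact, for equations with $A=0$, no jumps, and $\sigma$ or $\sigma\sigma^*$ of class $C^2$. Criteria of a different kind, in terms of viscosity supersolutions or of stochastic quasi-tangency, are studied in \cite{BQT,Gor}.

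Our main result, Theorem \ref{thm-main}, restricts neither the set nor the differentiability of the coefficients. It says that a closed set $K$ is invariant if and only if the jumps from $K$ land in $K$ and
\[
a+\la n,\alpha(h)\ra+\frac12\sum_j\la Q\sigma^j(h),\sigma^j(h)\ra\le\int_E\la n,\gamma(h,x)\ra F(dx)
\]
for all $h\in K$ and all \emph{normal triples} $(a,n,Q)$ at $h$. Here $(n,Q)$ is a second order normal to $K$, and $a$ stands in for $\la n,Ah\ra$, which need not be defined. The operator $Q$ can be eliminated in two cases. For polyhedric convex sets, which include the positive cones of the usual function spaces, the term containing $Q$ can be omitted (Theorem \ref{thm-poly}). This extends the characterization of \cite{T17}, and gives necessary and sufficient conditions for the $L^2$-cones of \cite{T24} without locality of the semigroup. For $\sigma$ of class $C^1$ the term becomes the Stratonovich correction (Theorem \ref{thm-strat}). This is the criterion of \cite{AT}, now without compactness, and with jumps and an unbounded generator.

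We do need a pseudo-contractive semigroup, as in \cite{FTT,T17,T24}, and a one-sided Osgood condition on the coefficients. The results of \cite{AT} on weak solutions for merely continuous coefficients are therefore not contained in ours.

For the HJMM equation we obtain Theorem \ref{thm-final}. The characterization \eqref{P1}--\eqref{P3} holds for locally Lipschitz volatilities. Solutions are global as soon as the squared volatilities are bounded by $\psi(\|h\|)$ with $\int^\infty dy/\psi(y)=\infty$, and for every other increasing $\psi$ there is a positivity preserving model which explodes. Explosion for particular volatilities is known from \cite{Mor,PZ}, and local volatilities with L\'evy noise are studied in \cite{BZ}.

The proof estimates the squared distance to $K$ along the solution. In finite dimension this idea, and the use of second order normals, go back to \cite{BPQR,BJ}; for jumps see \cite{PengZhu,AJ}. We differentiate the distance only along finite dimensional subspaces, as Lions \cite{Lions} did for viscosity solutions. Nearest points in $K$ need not exist, and we replace them by means of the Borwein--Preiss principle \cite{BP}, in a form adapted to the semigroup which we take from Zhou \cite{Zhou} and Tang and Zhou \cite{TZ}.

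Section \ref{sec-space} collects estimates for forward curves, and Section \ref{sec-ex} deals with existence and explosion. The invariance theorem is proved in Section \ref{sec-inv} and specialized in Section \ref{sec-first}; these two sections do not depend on Sections \ref{sec-space} and \ref{sec-ex}. Section \ref{sec-pos} returns to positivity. The framework and the standard facts on \eqref{SPDE} are stated in Appendix \ref{app}.

\section{The space of forward curves}\label{sec-space}

Fix $\beta>0$. Let $H_\beta$ consist of the absolutely continuous $h:\R_+\to\R$ with $\int_0^\infty|h'|^2e^{\beta\xi}d\xi<\infty$. Such functions have a limit $h(\infty)$, and we use the Hilbert norm
\[
\|h\|^2:=h(\infty)^2+\int_0^\infty|h'(\xi)|^2e^{\beta\xi}d\xi .
\]
It is equivalent to the norm of \cite{Fil,FTT}, and the shifts $S_th=h(t+\cdot)$ form a $C_0$-semigroup of contractions for it. Put $H_\beta^0:=\{h:h(\infty)=0\}$.

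\begin{lemma}\label{lem-space}
There is a constant $C_0\ge1$ such that the following holds.
\begin{enumerate}
\item $\|h\|_\infty\le C_0\|h\|$ and $\|gh\|\le C_0\|g\|\|h\|$ for $g,h\in H_\beta$.
\item $\|\I g\|\le C_0\|g\|$ for $g\in H_\beta^0$.
\item $\|h^+\|\le\|h\|$. If $h\in P$, then $(h-\epsilon)^+\to h$ as $\epsilon\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the Cauchy--Schwarz inequality and the product rule. For $g\in H^0_\beta$ we have
\[
g(\xi)e^{\beta\xi/2}=-\int_0^\infty g'(\xi+s)e^{\beta(\xi+s)/2}e^{-\beta s/2}ds,
\]
so $\|ge^{\beta\bullet/2}\|_{L^2}\le\frac2\beta\|g\|$ by Minkowski's inequality. This also bounds $\|g\|_{L^1}$, and (2) follows. For (3), use that $(h-\epsilon)^+$ has the derivative $h'1_{\{h>\epsilon\}}$ and that $h'=0$ almost everywhere on $\{h=0\}$.
\end{proof}

\begin{lemma}\label{lem-theta}
Put $\Theta(g):=g(1-e^{-\I g})$. There is a constant $C$ such that for $\Phi\ge0$ and $g_1,g_2\in H_\beta^0$ with $-\I g_i\le\Phi$ we have, with $m:=\|g_1\|\vee\|g_2\|$,
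\[
\|\Theta(g_1)\|\le Ce^\Phi\|g_1\|^2,\qquad
\|\Theta(g_1)-\Theta(g_2)\|\le Ce^\Phi(m+m^2)\|g_1-g_2\|.
\]
\end{lemma}

\begin{proof}
If $f\le\Phi$, then $\|e^f-1\|\le e^\Phi\|f\|$ by the chain rule. With Lemma \ref{lem-space} this gives the first estimate. Up to an equivalent norm $H_\beta$ is a Banach algebra, so $\Theta$ is differentiable on $H_\beta^0$ with
\[
D\Theta(g)v=v(1-e^{-\I g})+ge^{-\I g}\I v.
\]
Hence $\|D\Theta(g)\|\le Ce^\Phi(\|g\|+\|g\|^2)$ on the convex set $\{g:-\I g\le\Phi\}$.
\end{proof}

\section{Existence of term structure models with unbounded volatilities}\label{sec-ex}

Let $\sigma:H_\beta\to\ell^2(H_\beta^0)$ and $\gamma:H_\beta\times E\to H_\beta^0$ be measurable.

\begin{assumption}\label{ass-loc}
For every $R>0$ there are a constant $L$ and a measurable $\Phi:E\to\R_+$ such that, whenever $\|g\|,\|h\|\le R$, we have $\Gamma(h,x)\le\Phi(x)$ for all $x$ and
\begin{gather*}
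\|\sigma(g)-\sigma(h)\|^2+\int_Ee^{\Phi(x)}\|\gamma(g,x)-\gamma(h,x)\|^2F(dx)\le L\|g-h\|^2,\\
\int_Ee^{\Phi(x)}\big(\|\gamma(h,x)\|^2\vee\|\gamma(h,x)\|^4\big)F(dx)\le L.
\end{gather*}
\end{assumption}

\begin{assumption}\label{ass-growth}
There is a continuous nondecreasing $\psi:\R_+\to(0,\infty)$ with $\int_0^\infty dy/\psi(y)=\infty$ such that
\[
\|\sigma(h)\|^2+\int_Ee^{\sup_\xi\Gamma(h,x)(\xi)}\|\gamma(h,x)\|^2F(dx)\le\psi(\|h\|),\quad h\in H_\beta.
\]
\end{assumption}

Both assumptions follow from \cite[Assumption 3.1]{FTT}, with a constant $\psi$. In contrast to that assumption, we need no second weight $\beta'>\beta$ and no hypothesis on the derivative of the drift.

\begin{theorem}\label{thm-ex}
Under Assumption \ref{ass-loc}, the map $\alpha_{\rm HJM}:H_\beta\to H_\beta^0$ is Lipschitz on bounded sets, and the HJMM equation has a unique solution for every initial condition. If Assumption \ref{ass-growth} holds as well, then its lifetime is infinite, and the discounted bond prices are local martingales.
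\end{theorem}

\begin{proof}
We have $\alpha_{\rm HJM}(h)=\sum_j\sigma^j(h)\I\sigma^j(h)+\int_E\Theta(\gamma(h,x))F(dx)$. By Lemmas \ref{lem-space} and \ref{lem-theta}, the sum and the Bochner integral converge absolutely, and by the Cauchy--Schwarz inequality both are Lipschitz on bounded sets. Hence (F3) of Appendix \ref{app} applies.

Under Assumption \ref{ass-growth} the same lemmas give $\|\alpha_{\rm HJM}(h)\|\le C\psi(\|h\|)$. On $[0,\tau_R]$ write $r_t=\pi U_tf_t$ as in (F1), and put $Y:=(1+\|f\|^2)^{1/2}\ge\|r\|$. The first two derivatives of $(1+\|\cdot\|^2)^{1/2}$ are bounded by $1$. By It\^o's formula, $Y-Y_0$ is thus a square integrable martingale plus a drift whose rate is at most $C\psi(Y)$. The function $\Psi(y):=\int_0^ydz/\psi(z)$ is concave, whence
\[
\Psi(Y_{t\wedge\tau_R})\le\Psi(Y_0)+\int_0^{t\wedge\tau_R}\frac{dY_s}{\psi(Y_{s-})}.
\]
For $R>t$ we obtain $\Psi(R)\PP(\tau_R\le t\,|\,\mathcal F_0)\le\Psi(Y_0)+Ct$. Since $\Psi(R)\to\infty$, the lifetime is infinite.

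By the stochastic Fubini theorem, the logarithm of $e^{-\int_0^tr_s(0)ds}P(t,T)$ has the differential
\[
-\I\alpha_{\rm HJM}(r_t)dt-\sum_j\I\sigma^j(r_t)dW^j_t+\int_E\Gamma(r_{t-},x)\tilde\mu(dt,dx),
\]
with all curves evaluated at $T-t$. As $\I\alpha_{\rm HJM}=\frac12\sum_j(\I\sigma^j)^2+\int_E(e^\Gamma-1-\Gamma)dF$, its exponential is a local martingale.
\end{proof}

The divergence of $\int dy/\psi$ cannot be relaxed, even for one Brownian factor and a volatility which satisfies \eqref{P2}.

\begin{proposition}\label{prop-sharp}
Let $\psi:\R_+\to(0,\infty)$ be continuous and nondecreasing with $\int_0^\infty dy/\psi(y)<\infty$. There is a map $\sigma:H_\beta\to H_\beta^0$, Lipschitz on bounded sets, with $\|\sigma(h)\|^2\le\psi(\|h\|)$ and $\sigma(h)=0$ for $\inf h\le0$, such that for some $h_0\in P$ the HJMM equation with $\gamma=0$ explodes with positive probability.
\end{proposition}

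\begin{proof}
Replacing $\psi$ by $y\mapsto\int_{y-1}^y\psi(z^+)dz$, we may assume that $\psi\in C^1$. We first build a Gaussian evolution which grows and stays bounded below. For $w\ge0$ put
\[
c(w):=2-(1+w)^{-1/20},\qquad
\lambda_w(\xi):=b(\xi)\big((\xi-c(w))^+\big)^2,
\]
where $b(\xi):=b_0((4-\xi)^+)^2$, and $b_0>0$ is so small that $\|\lambda_w\|\le1$. The curves $\lambda_w$ are supported in $[1,4]$, and $(t,w)\mapsto S_t\lambda_w$ is Lipschitz. For a Brownian motion $B$ let
\[
G_v:=\int_0^v\lambda_w\,\I\lambda_w\,dw+\int_0^v\lambda_w\,dB_w,\quad v\ge0.
\]
There is $k>0$ with $\I\lambda_w(\xi)\ge k((\xi-c(w))^+)^3$ for $\xi\le4$. Integrating by parts in the stochastic integral, we get
\[
G_v(\xi)\ge b(\xi)\bigg(k\int_0^v(\xi-c(w))^5dw-9\sup_{w\le v}|B_w|\bigg),\quad c(v)\le\xi\le4.
\]
The integral is at least $v$ for $\xi=3$. For all these $\xi$ and $v\ge1$ it is at least $\frac v2(c(v)-c(\frac v2))^5\ge k'v^{3/4}$ with $k'>0$. If $\xi<c(v)$, then $G_v(\xi)$ is zero or equals $G_{v'}(\xi)$ with $c(v')=\xi$. Since $\sup_{w\le v}|B_w|=o(v^{3/4})$ almost surely, there are constants $k_0,N_0>0$ such that the event
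\[
\Omega_0:=\{G_v\ge-N_0\text{ and }G_v(3)\ge C_0k_0v-N_0\text{ for all }v\ge0\}
\]
has positive probability.

Next we change time. Choose $N>0$ so large that the solution of $v'=\psi(N+k_0v)$, $v(0)=0$ blows up at a time $T_*<1$, and put $v:=\infty$ on $[T_*,1]$. Define $B$ by $B_{v(t)}=\int_0^t\sqrt{v'(s)}\,dW_s$, and let
\[
h_0:=C_0(N+1)+N_0+e^{-\beta\bullet},\qquad \rho_t:=S_t(h_0+G_{v(t)}),\quad t<T_*.
\]
Since $\lambda_w$ vanishes on $[0,1]$, we have $\I S_t\lambda_w=S_t\I\lambda_w$ for $t\le1$. So $\rho$ solves the HJMM equation with the deterministic volatility $\sqrt{v'(t)}S_t\lambda_{v(t)}$. On $\Omega_0$ we have, for all $t<T_*$,
\begin{equation}\label{good}
\inf\rho_t\ge N+1,\qquad\|\rho_t\|\ge\rho_t(3-t)/C_0\ge N+k_0v(t).
\end{equation}

Finally we make the volatility a function of the state. Because $\rho_t(4)-\rho_t(\infty)=e^{-\beta(4+t)}$, there is a Lipschitz map $\theta:H_\beta\to[0,1]$ with $\theta(\rho_t)=t$. Put
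\begin{align*}
w(h)&:=v(\theta(h))\wedge\big((\|h\|-N)^+/k_0\big),\\
\sigma(h)&:=\big(1\wedge(\inf h-N)^+\big)\sqrt{\psi(N+k_0w(h))}\;S_{\theta(h)}\lambda_{w(h)}.
\end{align*}
Both maps are Lipschitz on bounded sets. If $\sigma(h)\ne0$, then $\|h\|\ge h(\infty)>N$, so that $\|\sigma(h)\|^2\le\psi(\|h\|)$. As long as \eqref{good} holds, $\sigma(\rho_t)=\sqrt{v'(t)}S_t\lambda_{v(t)}$. By uniqueness, the solution starting at $h_0$ equals $\rho$ on $\Omega_0$, where it explodes at $T_*$.
\end{proof}

\section{Invariant closed sets for equations driven by Wiener process and Poisson measures}\label{sec-inv}

Now let $H$ and $(S_t)_{t\ge0}$ be as in Appendix \ref{app}, so that $\|S_t\|\le e^{\omega t}$. Let $K\subset H$ be closed and nonempty, with distance function $d_K$.

\begin{definition}
The set $K$ is {\rm invariant} if every solution of \eqref{SPDE} with $r_0\in K$ almost surely stays in $K$ during its whole lifetime.
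\end{definition}

An \emph{Osgood modulus} is a continuous, concave, nondecreasing $\kappa:\R_+\to\R_+$ which vanishes exactly at $0$ and satisfies $\int_0^1dy/\kappa(y)=\infty$.

\begin{assumption}\label{ass-cont}
The maps $\alpha:H\to H$, $\sigma:H\to\ell^2(H)$ and $\gamma:H\to L^2(F;H)$ are continuous and bounded on bounded sets. For every $h\in K$ there is a solution with $r_0=h$.
\end{assumption}

\begin{assumption}\label{ass-osg}
For every $R>0$ there is an Osgood modulus $\kappa_R$ such that for $\|g\|,\|h\|\le R$
\[
2\la g-h,\alpha(g)-\alpha(h)\ra+\|\sigma(g)-\sigma(h)\|^2+\|\gamma(g)-\gamma(h)\|^2\le\kappa_R(\|g-h\|^2).
\]
\end{assumption}

Both assumptions hold if the coefficients are Lipschitz on bounded sets.

\begin{definition}\label{def-triple}
Let $h\in K$, $a\in\R$, $n\in H$, and let $Q\in L(H)$ be self-adjoint. We call $(a,n,Q)$ a {\rm normal triple} at $h$, and write $(a,n,Q)\in\N^2(h)$, if there are $\rho>0$ and vectors $n_t$ with $n_t\to n$ as $t\downarrow0$ such that
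\begin{equation}\label{triple}
at+\la n_t,z\ra+\tfrac12\la Qz,z\ra\le0\quad\text{for $0<t<\rho$, $\|z\|<\rho$ and $S_th+z\in K$.}
\end{equation}
\end{definition}

Letting $t\downarrow0$ with $S_th+z$ fixed, we see that $(n,Q)$ is a second order normal in the usual sense:
\begin{equation}\label{static}
\la n,z\ra+\tfrac12\la Qz,z\ra\le0\quad\text{for all small $z\in K-h$.}
\end{equation}
In particular, $n$ belongs to the proximal normal cone
\[
\N(h):=\{n:\text{there is $C$ with $\la n,z\ra\le C\|z\|^2$ for all $z\in K-h$}\}.
\]
If $h\in\D(A)$ and \eqref{static} holds, then $(a,n,Q)$ is a normal triple for $a<\la n,Ah\ra$, by expansion at $S_th$. It is not one for $a>\la n,Ah\ra$, as the choice $z=h-S_th$ shows. Our conditions are
\begin{align}
&h+\gamma(h,x)\in K\quad\text{for $F$-almost all $x$,}\label{J}\\
&a+\la n,\alpha(h)\ra+\frac12\sum_j\la Q\sigma^j(h),\sigma^j(h)\ra\le\int_E\la n,\gamma(h,x)\ra F(dx),\label{D}
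\end{align}
to hold for all $h\in K$ and all $(a,n,Q)\in\N^2(h)$. Under \eqref{J} the integrand is at most $C\|\gamma(h,x)\|^2$, so the integral exists in $[-\infty,\infty)$.

\begin{proposition}\label{prop-nec}
Under Assumption \ref{ass-cont}, invariance of $K$ implies \eqref{J} and \eqref{D}.
\end{proposition}

\begin{proof}
Let $r$ be a solution starting at $h\in K$, let $R>4\|h\|$, and let $X^R$ be as in Definition \ref{def-sol}. Put
\[
Z_t:=X^R_t-S_th,\qquad M_t:=\sum_j\sigma^j(h)W_t^j+\int_0^t\int_E\gamma(h,x)\tilde\mu(ds,dx),
\]
and $Y:=Z-M$. We have $\tau_R>0$ and $r_{s-}\to h$ as $s\downarrow0$. So the It\^o isometry and bounded convergence give
\[
\E\|Y_t\|^2=o(t),\qquad\E Y_t=t\alpha(h)+o(t).
\]
For small $t$, the event $\{\tau_R<t\}$ forces $\sup_{s\le t}\|Z_s\|\ge R/2$. Hence, by (F1),
\begin{equation}\label{exit}
\limsup_{t\downarrow0}\,t^{-1}\PP(\tau_R<t)\le C\big(\|\sigma(h)\|^2+\|\gamma(h)\|^2\big)R^{-2}
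\end{equation}
with an absolute constant $C$.

Let $\phi:H\to\R$ be bounded with three bounded derivatives, and $\phi(0)=0$. Then
\[
|\phi(Z_t)-\phi(M_t)-\la D\phi(0),Y_t\ra|\le C\|Y_t\|(\|M_t\|+\|Y_t\|),
\]
and the right-hand side has expectation $o(t)$. It\^o's formula for the L\'evy process $M$ now yields $\E\phi(Z_t)=t\mathcal L\phi+o(t)$, where, with all coefficients taken at $h$,
\[
\mathcal L\phi:=\la D\phi(0),\alpha\ra+\frac12\sum_j\la D^2\phi(0)\sigma^j,\sigma^j\ra+\int_E\big(\phi(\gamma)-\la D\phi(0),\gamma\ra\big)dF.
\]
Moreover, suppose that the functions $\phi_t$ are uniformly bounded and that, for small $t$, they are nonpositive on $K-S_th$. Then invariance gives
\begin{equation}\label{test}
\E\phi_t(Z_t)\le C\,\PP(\tau_R<t),
\end{equation}
with $C$ independent of $R$.

Let $h+z_0\notin K$. Take $\phi\ge0$ positive near $z_0$ and supported in the ball of radius $\frac12d_K(h+z_0)$ around $z_0$. We may use $\phi_t=\phi$ in \eqref{test}. By \eqref{exit} with $R\to\infty$ we get $\int_E\phi(\gamma)dF=\mathcal L\phi\le0$. Since $H$ is separable, \eqref{J} follows.

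Let $(a,n,Q)\in\N^2(h)$ and $0<\delta<\rho$. Take a smooth radial $\chi:H\to[0,1]$ which equals $1$ for $\|z\|\le\delta/2$ and $0$ for $\|z\|\ge\delta$. Put
\[
\phi(z):=\chi(z)\big(\la n,z\ra+\tfrac12\la Qz,z\ra\big),\qquad
\phi_t(z):=\phi(z)+\chi(z)\big(at+\la n_t-n,z\ra\big).
\]
We have $\E\chi(Z_t)\to1$ and $\|\E[\chi(Z_t)Z_t]\|\le\|\E Z_t\|+\frac2\delta\E\|Z_t\|^2=O(t)$. Thus $\E\phi_t(Z_t)=t(a+\mathcal L\phi)+o(t)$, and \eqref{test}, \eqref{exit} give $a+\mathcal L\phi\le0$. The integrand in $\mathcal L\phi$ equals
\[
\tfrac12\chi(\gamma)\la Q\gamma,\gamma\ra-(1-\chi(\gamma))\la n,\gamma\ra.
\]
By \eqref{J} it is at least $-C\|\gamma\|^2$, uniformly in $\delta$, and it tends to $-\la n,\gamma\ra$ as $\delta\downarrow0$. Fatou's lemma gives \eqref{D}.
\end{proof}

We turn to sufficiency. For $g\in\D(A)$ and $h\in H$ we have $g-S_th=S_t(g-h)-tAg+o(t)$, and therefore
\begin{equation}\label{speed}
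\liminf_{t\downarrow0}\frac{\|g-h\|^2-\|g-S_th\|^2}{2t}\ge\la g-h,Ag\ra-\omega\|g-h\|^2.
\end{equation}
The next lemma supplies normal triples. Its first part is the variational principle mentioned in the introduction, and we include the proof.

\begin{lemma}\label{lem-var}
Let $q$ be a continuous quadratic polynomial on $H$ with Hessian $Q$, bounded above on a nonempty closed set $K_0\subset K$, and let $\epsilon>0$. There are $h\in K_0$ and $\ell\in H$ with $q(h)\ge\sup_{K_0}q-\epsilon$ and $\|\ell\|\le2\epsilon$ such that:
\begin{enumerate}
\item If $t\ge0$ and $S_th+z\in K_0$, then
\[
q(S_th+z)\le q(h)+\epsilon(t+e^{2\omega t}-1)+\la S_t\ell,z\ra+\epsilon\|z\|^2.
\]
\item Suppose that $K_0$ is a neighborhood of $h$ in $K$, and that for some $g\in\D(A)$ the function $q+\frac12\|g-\cdot\|^2$ attains its minimum over $H$ at $h$. Then $(a,g-h-\ell,Q-2\epsilon\Id)\in\N^2(h)$ for
\[
a:=\la g-h,Ag\ra-\omega\|g-h\|^2-(2+2\omega)\epsilon.
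\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ge0$ put $\theta_i:=2^{-i-1}\epsilon$ and $\eta_i:=4^{-i}\theta_i$. Let $t_{-1}:=0$ and $f_0(t,y):=q(y)-\epsilon t$. Given $f_i$ on $[t_{i-1},\infty)\times K_0$, choose a point $(t_i,y_i)$ in this set such that $m_i:=f_i(t_i,y_i)\ge\sup f_i-\eta_i$, and put
\[
f_{i+1}(t,y):=f_i(t,y)-\theta_i\|y-S_{t-t_i}y_i\|^2,\quad t\ge t_i.
\]
Since $f_{i+1}(t_i,y_i)=m_i$, we can arrange that $m_{i+1}\ge m_i$. Then $m_i$ increases to some $m\le\sup_{K_0}q$. As $\epsilon t_i\le\sup_{K_0}q-m_0$, the times $t_i$ increase to some $t_*<\infty$. For $k>i$ we have
\[
m_i\le m_k\le f_{i+1}(t_k,y_k)\le m_i+\eta_i-\theta_i\|y_k-S_{t_k-t_i}y_i\|^2,
\]
so $\|y_k-S_{t_k-t_i}y_i\|\le2^{-i}$. As $k\to\infty$, we have $S_{t_k-t_i}y_i\to z_i:=S_{t_*-t_i}y_i$. Hence $(y_k)$ is a Cauchy sequence, and its limit $h\in K_0$ satisfies $\|h-z_i\|\le2^{-i}$.

From $f_i(t_k,y_k)\ge m_k$ for $k\ge i$ we get $f_i(t_*,h)\ge m$. In particular $q(h)\ge m_0\ge\sup_{K_0}q-\epsilon$. Also $f_i(t_*+t,y)\le m+\eta_i\le f_i(t_*,h)+\eta_i$. Letting $i\to\infty$ gives
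\[
q(y)-\epsilon t-\sum_i\theta_i\|y-S_tz_i\|^2\le q(h)-\sum_i\theta_i\|h-z_i\|^2,\quad t\ge0,\ y\in K_0.
\]
Insert $y=S_th+z$ and expand the squares. This proves (1) with $\ell:=2\sum_i\theta_i(h-z_i)$.

In (2) we have $Dq(h)=g-h$ and $q(S_th)-q(h)\ge\frac12(\|g-h\|^2-\|g-S_th\|^2)$. Expand $q$ at $S_th$ in (1) and use \eqref{speed}. This gives \eqref{triple} with $n_t:=Dq(S_th)-S_t\ell$.
\end{proof}

For convex $K$ we shall also use a variant of \eqref{D}. In this case $\N(h)$ is the normal cone of convex analysis. Following \cite{T17}, we put
\[
\mathfrak a(h,n):=\liminf_{t\downarrow0}\frac{\la n,S_th-h\ra}{t}\in[-\infty,\infty].
\]
We say that condition (C) holds if $K$ is convex and the inequality \eqref{D} is true with $a=\mathfrak a(h,n)$, for all $h\in K$ and all $(n,Q)$ satisfying \eqref{static}.

Put $u:=\frac12d_K^2$. The function $u-\frac12\|\cdot\|^2$ is concave, being an infimum of affine functions. Let $V\subset\D(A)$ be a finite dimensional subspace, with orthogonal projection $\pi_V$. By Alexandrov's theorem \cite[Sec.~6.4]{EG}, for almost every $g\in V$ there are $p\in V$ and a symmetric $B\in L(V)$ with
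\begin{equation}\label{alex}
u(g+v)=u(g)+\la p,v\ra+\tfrac12\la Bv,v\ra+o(\|v\|^2),\quad v\in V.
\end{equation}
At such a point, concavity gives $B\le\Id$ and $u(g+v)-u(g)-\la p,v\ra\le\frac12\|v\|^2$.

\begin{lemma}\label{lem-key}
Suppose that Assumptions \ref{ass-cont}, \ref{ass-osg} and \eqref{J} hold, together with \eqref{D} or {\rm(C)}. For every $R>0$ there are a constant $C$ and an Osgood modulus $\kappa$, both independent of $V$, with the following property. If $g\in V$ satisfies $\|g\|\le R$ and \eqref{alex}, then for all $b\in V$, $\varsigma\in\ell^2(V)$ and $c\in L^2(F;V)$
\begin{multline}\label{key}
\la p,b\ra+\frac12\sum_j\la B\varsigma^j,\varsigma^j\ra+\int_E\big(u(g+c)-u(g)-\la p,c\ra\big)dF\\
\le\kappa(u(g))+C(\Delta+\Delta^2),
\end{multline}
where $\Delta:=\|b-Ag-\alpha(g)\|+\|\varsigma-\sigma(g)\|+\|c-\gamma(g)\|$.
\end{lemma}

\begin{proof}
Call $(y_k)\subset K$ minimizing if $\|g-y_k\|\to d_K(g)$. Any limit point $p'$ of $\pi_V(g-y_k)$ then satisfies $u(g+v)\le u(g)+\la p',v\ra+\frac12\|v\|^2$ on $V$. By \eqref{alex},
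\begin{equation}\label{proj}
\pi_V(g-y_k)\to p\quad\text{for every minimizing sequence.}
\end{equation}

\emph{Step 1: a quadratic test function.} Fix $\delta>0$. Put $B_\delta:=B-2\delta\Id$ and $G:=(\Id-B_\delta)^{-1}$, which is positive definite on $V$. Define
\[
q(y):=\max_{v\in V}\Big(u(g)+\la p,v\ra+\tfrac12\la B_\delta v,v\ra-\tfrac12\|g+v-y\|^2\Big),\quad y\in H.
\]
The maximum is attained at $v(y):=G(p-\pi_V(g-y))$, and
\begin{equation}\label{q}
q(y)=u(g)-\tfrac12\|g-y\|^2+\tfrac12\la G^{-1}v(y),v(y)\ra.
\end{equation}
So $q$ is a quadratic polynomial with Hessian $Q=G\pi_V-\Id\ge-\Id$. Completing the square shows that
\begin{equation}\label{Q}
\la B_\delta v,v\ra\le\la Qz,z\ra+\|v-z\|^2,\quad v\in V,\ z\in H.
\end{equation}
By \eqref{alex} there is $\rho>0$ such that
\[
u(g)+\la p,v\ra+\tfrac12\la B_\delta v,v\ra\le u(g+v)-\tfrac\delta2\|v\|^2\quad\text{for $\|v\|\le\rho$.}
\]
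Let $K_0:=\{y\in K:\|v(y)\|\le\rho\}$. Since $u(g+v)\le\frac12\|g+v-y\|^2$ for $y\in K$, we obtain
\begin{equation}\label{qneg}
q(y)\le-\tfrac\delta2\|v(y)\|^2,\quad y\in K_0.
\end{equation}
By \eqref{proj} and \eqref{q}, a minimizing sequence eventually lies in $K_0$, and $q$ tends to $0$ along it. Hence $\sup_{K_0}q=0$.

\emph{Step 2: using the boundary condition.} We construct a minimizing sequence $(h_k)$ and vectors $n_k$ with $n_k-(g-h_k)\to0$ such that, as $k\to\infty$,
\begin{gather}
\begin{split}
\la n_k,Ag+\alpha(h_k)\ra-\omega\|n_k\|^2+\frac12\sum_j\la Q\sigma^j(h_k),\sigma^j(h_k)\ra\qquad\\
\le\int_E\la n_k,\gamma(h_k,x)\ra F(dx)+o(1),
\end{split}\label{step2a}\\
\la n_k,z\ra\le(\tfrac12+o(1))\|z\|^2\quad\text{uniformly in $z\in K-h_k$.}\label{step2b}
\end{gather}

Suppose that \eqref{D} holds. Lemma \ref{lem-var} with $\epsilon=1/k$ gives $h_k$ and $\ell_k$. As $q(h_k)\to0$, relations \eqref{qneg} and \eqref{q} show that $v(h_k)\to0$ and that $(h_k)$ is minimizing. For large $k$, the set $K_0$ thus contains all points of $K$ within the distance $\rho_0:=\rho/(2\|G\|)$ of $h_k$. Put $g_k:=g+v(h_k)\in V$. By the definition of $q$, the function $q+\frac12\|g_k-\cdot\|^2$ is minimal at $h_k$. So Lemma \ref{lem-var}(2) provides a normal triple with $n_k:=g_k-h_k-\ell_k$. Since $\dim V<\infty$, we have $Ag_k\to Ag$, and \eqref{D} yields \eqref{step2a}. For $\|z\|\le\rho_0$, estimate \eqref{step2b} follows from Lemma \ref{lem-var}(1) with $t=0$ and from $Q\ge-\Id$. For $\|z\|>\rho_0$ it follows from $\|g-h_k-z\|\ge d_K(g)$, which gives $\la g-h_k,z\ra\le\frac12\|z\|^2+o(1)$.

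Suppose instead that (C) holds. For all $k$, let $h_k:=h$ be the nearest point to $g$ in $K$, and let $n_k:=n:=g-h$. Then \eqref{step2b} is clear. By \eqref{proj} we have $v(h)=0$, so $q(h)=0$ and $Dq(h)=n$, and \eqref{qneg} gives \eqref{static}. Finally $\mathfrak a(h,n)\ge\la n,Ag\ra-\omega\|n\|^2$ by \eqref{speed}, and \eqref{step2a} follows.

\emph{Step 3: the jumps.} Write $\gamma_k:=\gamma(h_k,\cdot)$, which is a bounded sequence in $L^2(F;H)$. By \eqref{J}, \eqref{step2a} and \eqref{step2b}, the function $\la n_k,\gamma_k\ra$ is $F$-integrable. Put
\[
\Lambda_k:=u(g+c)-u(g)-\la p,c\ra+\la n_k,\gamma_k\ra-\tfrac12\|c-\gamma_k\|^2.
\]
Condition \eqref{J} gives $u(g+c)\le\frac12\|(g-h_k)+(c-\gamma_k)\|^2$. With \eqref{proj} we deduce
\[
\Lambda_k\le o(1)(1+\|c\|+\|\gamma_k\|).
\]
On the other hand, $u(g+c)-u(g)-\la p,c\ra\le\frac12\|c\|^2$ and \eqref{step2b} give
\[
\Lambda_k\le\la c,\gamma_k\ra+o(1)\|\gamma_k\|^2.
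\]
In both bounds, $o(1)$ does not depend on $x$. Use the first bound on a set $E_0$ of finite measure and the second one outside of it. Then
\[
\limsup_k\int_E\Lambda_k\,dF\le\|c1_{E\setminus E_0}\|\sup_k\|\gamma_k\|,
\]
and a suitable choice of $E_0$ makes the right-hand side arbitrarily small.

\emph{Step 4: conclusion.} We have $\la p,b\ra=\la n_k,b\ra+o(1)$. Apply \eqref{Q} with $v=\varsigma^j$ and $z=\sigma^j(h_k)$, then Step 3, and then \eqref{step2a}. The left-hand side of \eqref{key} is thereby bounded by
\begin{multline*}
\delta\|\varsigma\|^2+\limsup_k\Big(\omega\|g-h_k\|^2+\la g-h_k,b-Ag-\alpha(h_k)\ra\\
+\tfrac12\|\varsigma-\sigma(h_k)\|^2+\tfrac12\|c-\gamma(h_k)\|^2\Big).
\end{multline*}
Eventually $\|h_k\|\le R':=2R+d_K(0)+1$. Replacing $(b-Ag,\varsigma,c)$ by $(\alpha(g),\sigma(g),\gamma(g))$ changes the bracket by at most $C(\Delta+\Delta^2)$, where $C$ depends only on $R'$ and the coefficients. Now apply Assumption \ref{ass-osg} and let $\delta\downarrow0$. We obtain \eqref{key} with $\kappa(y):=2\omega y+\frac12\kappa_{R'}(2y)$. This is an Osgood modulus, because $y/\kappa_{R'}(2y)$ is bounded near $0$ by concavity.
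\end{proof}

\begin{proposition}\label{prop-suff}
Under the hypotheses of Lemma \ref{lem-key}, the set $K$ is invariant.
\end{proposition}

\begin{proof}
Let $r$ be a solution with $r_0\in K$, fix $R$, and put $\tau:=\tau_R$. Since $\tau=0$ on $\{\|r_0\|>R\}\in\mathcal F_0$, we may assume that $\|r_0\|\le R$. For $\lambda>2\omega$ let $J:=\lambda(\lambda-A)^{-1}$, so that $\|J\|\le2$. Let $\pi_m$ be orthogonal projections of finite rank which converge strongly to $\Id$, and put
\[
T:=J\pi_mJ,\qquad V:=J\pi_mH\subset\D(A).
\]
Note that $\|T\|\le4$. By (F2), on $[0,\tau]$ the process $Y:=Tr$ is a $V$-valued semimartingale with the coefficients
\[
b_s:=J\pi_mAJr_s+T\alpha(r_s),\qquad T\sigma(r_s),\qquad T\gamma(r_{s-}).
\]
For $s<\tau$ they are bounded, and $\|Y_s\|\le4R$. Take $C$ and $\kappa$ from Lemma \ref{lem-key} for the radius $4R+1$. For $g\in V$ let $\Delta_s(g)$ be the quantity $\Delta$ formed with these coefficients, and put $\Xi_s(g):=\kappa(u(g))+C(\Delta_s(g)+\Delta_s(g)^2)$.

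Let $\varphi_\epsilon$ be a mollifier on $V$ supported in $\{\|v\|\le\epsilon\}$, where $\epsilon\le1$, and let $u_\epsilon:=u|_V*\varphi_\epsilon$. Regarding $p$ and $B$ as functions of $g$, we have $Du_\epsilon=p*\varphi_\epsilon$ and
\[
\la D^2u_\epsilon\,v,v\ra\le\la Bv,v\ra*\varphi_\epsilon,\quad v\in V.
\]
The inequality follows from Fatou's lemma, because the second difference quotients of $u$ in the direction $v$ are at most $\|v\|^2$. The function $u_\epsilon$ is smooth and grows at most quadratically, so the stochastic integrals in It\^o's formula for $u_\epsilon(Y_{t\wedge\tau})$ are martingales. The terms of the sum and the integrand in \eqref{key} have summable, respectively integrable, upper bounds. By Tonelli's theorem we may therefore interchange the sum and the integral with the convolution. We obtain
\[
\E u_\epsilon(Y_{t\wedge\tau})\le\E u_\epsilon(Y_0)+\E\int_0^{t\wedge\tau}(\Xi_s*\varphi_\epsilon)(Y_s)ds.
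\]

Now let $\epsilon\to0$, then $m\to\infty$, and then $\lambda\to\infty$. In the second limit $T\to J^2$ strongly, and
\[
b_s-AY_s=(J\pi_mAJ-AJ\pi_mJ)r_s+T\alpha(r_s)\to J^2\alpha(r_s)
\]
boundedly, since $AJ$ is a bounded operator which commutes with $J$. In the third limit $J^2\to\Id$ strongly. So the $\Delta$-terms vanish in the limit, by continuity of the coefficients. Using Fatou's lemma on the left, bounded convergence on the right, and $u(r_0)=0$, we get
\[
y(t):=\E u(r_{t\wedge\tau})\le\E\int_0^{t\wedge\tau}\kappa(u(r_s))ds.
\]
Thus $y$ is bounded, and $y(t)\le\int_0^t\kappa(y(s))ds$ by Jensen's inequality. Osgood's lemma gives $y=0$. As $r$ is right continuous and $\tau_R$ increases to the lifetime, $r$ stays in $K$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $K\subset H$ be any nonempty closed set, and let Assumptions \ref{ass-cont} and \ref{ass-osg} hold; for instance, let the coefficients be Lipschitz on bounded sets. Then $K$ is invariant for \eqref{SPDE} if and only if \eqref{J} and \eqref{D} hold for all $h\in K$ and all $(a,n,Q)\in\N^2(h)$.
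\end{theorem}

\begin{proof}
Combine Propositions \ref{prop-nec} and \ref{prop-suff}.
\end{proof}

\begin{remark}
Assumption \ref{ass-osg} cannot be omitted. For $K=\R_+$, the equation $\dot r=-\sqrt{r^-}$ satisfies Assumption \ref{ass-cont}, \eqref{J} and \eqref{D}, but it has the solution $r_t=-t^2/4$.
\end{remark}

\section{Invariance conditions of first order}\label{sec-first}

Assumptions \ref{ass-cont} and \ref{ass-osg} are in force throughout this section. We first show that the volatilities are parallel to the boundary at every point, including the points which the semigroup moves inwards with infinite speed.

\begin{proposition}\label{prop-par}
If $K$ is invariant, then
\begin{equation}\label{par}
\la n,\sigma^j(h)\ra=0\quad\text{for all $h\in K$, $n\in\N(h)$ and all $j$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $(a,n,Q)\in\N^2(h)$ and $\lambda>0$, and let $\theta\le0$ be the left-hand side of \eqref{triple}. For small $t$ and $z$ we have $\theta+\lambda\theta^2\le0$ and
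\[
\theta^2\ge2at\la n_t,z\ra+\la n,z\ra^2-\tfrac1{2\lambda}\|z\|^2.
\]
Hence $(a,n,Q-\Id+2\lambda\,n\otimes n)\in\N^2(h)$, with the vectors $(1+2\lambda at)n_t$. Letting $\lambda\to\infty$ in \eqref{D} gives $\la n,\sigma^j(h)\ra=0$.

Now let $n\in\N(h)$ be arbitrary. After scaling, $\la n,z\ra\le\frac14\|z\|^2$ on $K-h$. Then $g:=h+n$ satisfies
\[
\|g-y\|^2\ge\|n\|^2+\tfrac12\|y-h\|^2,\quad y\in K.
\]
Choose $g_k\in\D(A)$ with $g_k\to g$, and apply Lemma \ref{lem-var} with $q=-\frac12\|g_k-\cdot\|^2$, $K_0=K$ and $\epsilon=1/k$. We obtain normal triples at points $h_k$ with $n_k=g_k-h_k-\ell_k$. Since $\|g-h_k\|\to\|n\|$, we have $h_k\to h$ and $n_k\to n$. Continuity of $\sigma$ gives \eqref{par}.
\end{proof}

For convex $K$, Definition \ref{def-triple} shows at once that
\begin{equation}\label{flat}
(a,n,0)\in\N^2(h)\quad\text{for $n\in\N(h)$ and real $a<\mathfrak a(h,n)$.}
\end{equation}
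Let $\mathcal R(h):=\bigcup_{\lambda>0}\lambda(K-h)$. The following notion is due to Mignot \cite{Mig} and Haraux \cite{Har}.

\begin{definition}
A closed convex set $K$ is {\rm polyhedric} if $\mathcal R(h)\cap n^\perp$ is dense in $\overline{\mathcal R(h)}\cap n^\perp$ for all $h\in K$ and $n\in\N(h)$.
\end{definition}

\begin{theorem}\label{thm-poly}
A polyhedric set $K$ is invariant if and only if we have \eqref{J}, \eqref{par} and
\begin{equation}\label{D1}
\mathfrak a(h,n)+\la n,\alpha(h)\ra\le\int_E\la n,\gamma(h,x)\ra F(dx)\quad\text{for all $h\in K$, $n\in\N(h)$.}
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from Propositions \ref{prop-nec}, \ref{prop-par} and \eqref{flat}. Conversely, let $(n,Q)$ satisfy \eqref{static}. Taking $z=sv$ with small $s>0$, we get $\la Qv,v\ra\le0$ for $v\in\mathcal R(h)\cap n^\perp$, and hence for $v\in\overline{\mathcal R(h)}\cap n^\perp$. By \eqref{par} and the bipolar theorem, $\sigma^j(h)$ lies in the latter set. So \eqref{D1} implies (C), and Proposition \ref{prop-suff} applies.
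\end{proof}

The next lemma is known in essence, see \cite{Wac}. It covers the positive cones of $L^2$ and of $H_\beta$, and the cones of \cite{T17}.

\begin{lemma}\label{lem-lattice}
A closed convex cone $K$ is polyhedric in each of the following cases.
\begin{enumerate}
\item $K$ makes $H$ a vector lattice, and $\|v^+\|\le C\|v\|$ for all $v$.
\item $K$ is defined by sign constraints on some of the coordinates with respect to a Schauder basis $(e_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in\overline{\mathcal R(h)}\cap n^\perp$. In case (1), consider the subspace
\[
Z:=\{z:-\lambda h\le z\le\lambda h\text{ for some }\lambda>0\}\subset\mathcal R(h)\cap n^\perp.
\]
If $v_k\in\mathcal R(h)$ and $v_k\to v$, then $v_k^-\in Z$ and
\[
-(v_k-v)^+\le v_k^--v^-\le(v_k-v)^-.
\]
Since $(v_k^-)$ is bounded and $K$ is weakly closed, $v_k^-\to v^-$ weakly. So $v^-$ is the strong limit of some $z_k\in Z$, and $\la n,v^+\ra=\la n,v^-\ra=0$. The vectors $v^+-z_k$ lie in $\mathcal R(h)\cap n^\perp$ and tend to $v$.

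In case (2), every term of the expansion $v=\sum_kc_ke_k$ lies in $\mathcal R(h)$. The numbers $\la n,c_ke_k\ra$ are thus nonpositive, and their sum is zero. Hence the partial sums lie in $\mathcal R(h)\cap n^\perp$.
\end{proof}

\begin{remark}
Some geometric hypothesis is needed in Theorem \ref{thm-poly}. Let $H$ be the span of $1$, $\cos$ and $\sin$ with the shift group, let $K$ be its cone of nonnegative functions, and let $\alpha=\gamma=0$ and $\sigma^1(h)=h'$. A nonnegative function has a vanishing derivative at its zeros, so the first order conditions hold. Nevertheless the solution
\[
r_t(\xi)=1+e^{t/2}\cos(\xi+t+W_t^1)
\]
leaves $K$ immediately. In particular, the extension to general spaces of continuous functions suggested in \cite[Remark 4.18]{FTT} requires an additional hypothesis.
\end{remark}

For general sets, one derivative of $\sigma$ suffices to eliminate $Q$. For finite dimensional diffusions with $\sigma\in C^{1,1}$, compare \cite{DF}.

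\begin{theorem}\label{thm-strat}
Let $\sigma\in C^1(H;\ell^2(H))$. A closed set $K$ is invariant if and only if we have \eqref{J}, \eqref{par} and
\begin{equation}\label{S}
a+\la n,\alpha(h)\ra\le\frac12\sum_j\la n,D\sigma^j(h)\sigma^j(h)\ra+\int_E\la n,\gamma(h,x)\ra F(dx)
\end{equation}
for all $h\in K$ and $(a,n,Q)\in\N^2(h)$. The series converges in $[-\infty,\infty)$. If $K$ is convex, the equivalence remains true when \eqref{S} is required for $n\in\N(h)$ and $a=\mathfrak a(h,n)$ instead.
\end{theorem}

\begin{proof}
By Propositions \ref{prop-nec} and \ref{prop-par} we may assume \eqref{J} and \eqref{par}. Fix $h\in K$, and write $\sigma^\eta:=\sum_j\eta_j\sigma^j$ for $\eta\in\ell^2$. Choose a Lipschitz cutoff $\chi$ which equals $1$ near $h$ and is supported in a ball on which $\sigma$ is Lipschitz. Apply Theorem \ref{thm-main} to the equation $\dot y=\chi(y)\sigma^\eta(y)$. Here the generator is zero, so all normal triples have $a\le0$, and \eqref{D} follows from \eqref{par}. Hence, near $h$, the integral curves of $\sigma^\eta$ which start in $K$ stay in $K$.

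Let $(n,Q)$ satisfy \eqref{static}. Inserting the integral curve through $h$ and expanding to second order, we obtain
\begin{equation}\label{form}
\la n,D\sigma^\eta(h)\sigma^\eta(h)\ra+\la Q\sigma^\eta(h),\sigma^\eta(h)\ra\le0.
\end{equation}
So the series in \eqref{S} converges in $[-\infty,\infty)$. Moreover, \eqref{S} implies \eqref{D}, and its convex version implies (C). This proves sufficiency.

For necessity, let $(a,n,Q)\in\N^2(h)$. In \eqref{form}, the second term is a trace class form in $\eta$, and the whole left-hand side is a bounded nonpositive form. The series in \eqref{D} and \eqref{S} are therefore independent of the orthonormal basis of $\ell^2$. By the singular value decomposition of $\eta\mapsto\sigma^\eta(h)$, we may assume that the vectors $\sigma^j(h)$ are pairwise orthogonal. Let $I$ be a finite set of indices with $\sigma^j(h)\ne0$, and put
\[
\eta(z)_j:=-\frac{\la z,\sigma^j(h)\ra}{\|\sigma^j(h)\|^2}\quad\text{for $j\in I$,}\qquad\eta(z)_j:=0\quad\text{otherwise.}
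\]
Let $S_th+z\in K$ with $t$ and $z$ small, and follow the field $\sigma^{\eta(z)}$ from this point for one unit of time. Since $\sigma\in C^1$, we arrive at a point $S_th+z'\in K$ with
\[
z'=z+\sigma^{\eta(z)}(S_th)+D\sigma^{\eta(z)}(h)\big(z+\tfrac12\sigma^{\eta(z)}(h)\big)+o(\|z\|^2)
\]
as $(t,z)\to0$. Insert $z'$ into \eqref{triple}. With $\Pi z:=z+\sigma^{\eta(z)}(h)$, define $n'_t$ and a self-adjoint $Q'$ by
\begin{align*}
\la n'_t,z\ra&:=\la n_t,z+\sigma^{\eta(z)}(S_th)\ra,\\
\la Q'z,z\ra&:=\la Q\Pi z,\Pi z\ra+\la n,D\sigma^{\eta(z)}(h)(z+\Pi z)\ra.
\end{align*}
Then $n_t'\to n$ by \eqref{par}, and so $(a,n,Q'-\epsilon\Id)\in\N^2(h)$ for every $\epsilon>0$. By orthogonality, $\la Q'\sigma^j(h),\sigma^j(h)\ra$ equals $-\la n,D\sigma^j(h)\sigma^j(h)\ra$ for $j\in I$, and $\la Q\sigma^j(h),\sigma^j(h)\ra$ for $j\notin I$. Apply \eqref{D}, let $\epsilon\downarrow0$, and let $I$ increase to $\{j:\sigma^j(h)\ne0\}$. This gives \eqref{S}. The convex version follows from \eqref{flat}.
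\end{proof}

\section{Positivity preserving term structure models}\label{sec-pos}

We return to $H=H_\beta$ with the shift semigroup, and call \eqref{SPDE} \emph{positivity preserving} if $P$ is invariant. The first result allows a general drift and extends \cite[Thm.~4.17]{FTT}.

\begin{theorem}\label{thm-pos}
Let Assumptions \ref{ass-cont} and \ref{ass-osg} hold with $K=P$. Equation \eqref{SPDE} is positivity preserving if and only if we have \eqref{P1} and
\begin{equation}\label{pos}
\sigma^j(h)(\xi)=0\ \text{ for all $j$},\qquad\int_E\gamma(h,x)(\xi)F(dx)\le\alpha(h)(\xi)
\end{equation}
for all $\xi\in(0,\infty)$ and $h\in\partial P_\xi$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem-space} and \ref{lem-lattice}, the cone $P$ is polyhedric, so Theorem \ref{thm-poly} applies. We may assume \eqref{P1}, which is \eqref{J}. Consider
\[
\mathcal Z:=\{(h,\xi)\in P\times[0,\infty]:h(\xi)=0\}.
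\]
On $\mathcal Z$ the integrand in \eqref{pos} is nonnegative, so it is equivalent to require the inequality for the integrals over all sets of finite measure. Hence the pairs satisfying \eqref{pos} form a closed subset of $\mathcal Z$. Let $\mathcal Z_0$ consist of the pairs with $\xi\in(0,\infty)$ and $h=0$ near $\xi$. For $(h,\xi)\in\mathcal Z$ the curve $(h-\epsilon)^+$ vanishes near $\xi$, so $\mathcal Z_0$ is dense in $\mathcal Z$ by Lemma \ref{lem-space}(3). It therefore suffices to show that invariance implies \eqref{pos} on $\mathcal Z_0$, and that \eqref{pos} on $\mathcal Z$ implies invariance.

For $(h,\xi)\in\mathcal Z_0$ define $n$ by $\la n,g\ra=-g(\xi)$. Then $n\in\N(h)$ and $\mathfrak a(h,n)=0$, so \eqref{par} and \eqref{D1} give \eqref{pos}.

Conversely, let $n\in\N(h)$. The functional $-\la n,\cdot\ra$ is positive and vanishes at $h$. As $H_\beta$ contains the constants and is dense in $C[0,\infty]$, this functional is integration against a finite measure $m\ge0$ on $[0,\infty]$ which is carried by $\{h=0\}$. Moreover, $\mathfrak a(h,n)\le0$ because $S_tP\subset P$. Integrating \eqref{pos} with respect to $m$ gives \eqref{par} and \eqref{D1}.
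\end{proof}

\begin{theorem}\label{thm-final}
Let Assumption \ref{ass-loc} hold. Then the HJMM equation has a unique solution for every initial condition, and it is positivity preserving if and only if we have \eqref{P1}, \eqref{P2} and \eqref{P3}. If Assumption \ref{ass-growth} holds as well, the solutions are global and the discounted bond prices are local martingales. Global existence fails, even among positivity preserving models, for every continuous nondecreasing bound $\psi>0$ with $\int_0^\infty dy/\psi(y)<\infty$.
\end{theorem}

\begin{proof}
The statements on existence are Theorem \ref{thm-ex}, which also shows that Theorem \ref{thm-pos} applies. Assume \eqref{P1} and \eqref{P2}, and let $h\in\partial P_\xi$. Then $\gamma(h,x)(\xi)\ge0$ for almost all $x$. By \eqref{drift}, the inequality in \eqref{pos} holds if and only if
\[
\int_E\gamma(h,x)(\xi)e^{\Gamma(h,x)(\xi)}F(dx)\le0,
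\]
that is, if and only if \eqref{P3} holds. This last computation is that of \cite[Prop.~4.20]{FTT}. The final statement follows from Proposition \ref{prop-sharp}, whose model satisfies \eqref{P1}--\eqref{P3}.
\end{proof}

\begin{appendix}
\section{Prerequisites on stochastic partial differential equations}\label{app}

We work on a filtered probability space satisfying the usual conditions. It carries finitely or countably many independent Brownian motions $W^j$, and a homogeneous Poisson random measure $\mu$ with compensator $dt\otimes F(dx)$, where $F$ is a $\sigma$-finite measure on a Blackwell space $E$. The space $H$ is a separable Hilbert space, and $A$ generates a $C_0$-semigroup with $\|S_t\|\le e^{\omega t}$ for some $\omega\ge0$. The coefficient $\gamma$ is jointly measurable. We regard $\sigma(h)=(\sigma^j(h))_j$ as an element of $\ell^2(H)$ and $\gamma(h)=\gamma(h,\cdot)$ as an element of $L^2(F;H)$, and use the norms of these spaces.

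Let $X_0$ be $\mathcal F_0$-measurable, and let $b$, $\varsigma$, $c$ be bounded predictable processes with values in $H$, $\ell^2(H)$, $L^2(F;H)$. Consider
\begin{equation}\label{conv}
\begin{split}
X_t=S_tX_0&+\int_0^tS_{t-s}b_sds+\sum_j\int_0^tS_{t-s}\varsigma_s^jdW_s^j\\
&+\int_0^t\int_ES_{t-s}c_s(x)\tilde\mu(ds,dx).
\end{split}
\end{equation}

\begin{definition}\label{def-sol}
A {\rm solution} of \eqref{SPDE} is an adapted c\`adl\`ag process $r$ on $[0,\zeta)$, where the {\rm lifetime} $\zeta>0$ is a stopping time, such that for every $R>0$:
\begin{enumerate}
\item $\tau_R:=R\wedge\inf\{t<\zeta:\|r_t\|>R\}<\zeta$.
\item On $[0,\tau_R]$ the process $r$ coincides with the process $X^R$ given by \eqref{conv} for $X_0=r_0$ and $(b_s,\varsigma_s,c_s)=1_{\{0<s\le\tau_R\}}(\alpha,\sigma,\gamma)(r_{s-})$.
\end{enumerate}
\end{definition}

Note that $\tau_R\uparrow\zeta$. We use the following standard facts; see \cite{SPDE} and \cite[Appendix A]{FTT}.

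\smallskip
(F1) By the Sz.-Nagy dilation theorem there is a unitary $C_0$-group $(U_t)$ on a larger Hilbert space, with orthogonal projection $\pi$ onto $H$, such that $S_t=e^{\omega t}\pi U_t$ on $H$. Hence $X_t=e^{\omega t}\pi U_tf_t$, where $f$ is the semimartingale starting at $X_0$ with the coefficients $e^{-\omega s}U_{-s}(b_s,\varsigma_s,c_s)$. In particular $X$ has a c\`adl\`ag version, and Doob's inequality gives, with an absolute constant $C$,
\[
\E\sup_{s\le t}\|X_s-S_sX_0\|^2\le Ce^{2\omega t}\,\E\int_0^t\big(t\|b_s\|^2+\|\varsigma_s\|^2+\|c_s\|^2\big)ds.
\]

(F2) The process $X$ is also a weak solution. Testing with $J^*y$ for $J=\lambda(\lambda-A)^{-1}$, $\lambda>\omega$ and $y\in H$, we see that $JX$ is a semimartingale with the coefficients $AJX_s+Jb_s$, $J\varsigma_s$ and $Jc_s$.

\smallskip
(F3) If $\alpha$, $\sigma$, $\gamma$ are Lipschitz on bounded sets, then for every $\mathcal F_0$-measurable initial condition there is a unique solution, and uniqueness also holds up to any stopping time. This follows from the globally Lipschitz case \cite[Thm.~A.7]{FTT} by composing the coefficients with the radial retractions onto balls.

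\begin{remark}
Instead of $\|S_t\|\le e^{\omega t}$, it is assumed in \cite{FTT} that $S_t=\pi U_t\ell$ for a $C_0$-group $(U_t)$ on a Hilbert space and bounded operators $\pi$, $\ell$. Up to an equivalent norm this is the same hypothesis. Indeed, for large $\omega$ the formula $|f|^2=\int_\R e^{-2\omega|s|}\|U_sf\|^2ds$ defines an equivalent Hilbert norm with $|U_tf|\le e^{\omega|t|}|f|$. On the closed span of $\{U_s\ell h:s\ge0,\,h\in H\}$ we have $\pi U_t=S_t\pi$ for $t\ge0$, and $\pi$ maps this span onto $H$. The quotient norm on $H$ then satisfies $\|S_t\|\le e^{\omega t}$.
\end{remark}
\end{appendix}

\end{document}
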